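\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LCE}{\mathsf{LCE}}
\newcommand{\extract}{\mathsf{Extract}}
\newcommand{\slp}{\mathcal{S}}
\newcommand{\gram}{\mathcal{G}}
\newcommand{\val}{\mathit{val}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\lft}{\mathsf{L}}
\newcommand{\rgt}{\mathsf{R}}

\title{Longest Common Extensions with One Compression Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $T$ be a string of length $N$ whose LZ77 factorization has $z$ factors.
  Tomohiro~I proved that $O(z \lg (N/z))$ words suffice to answer longest common extension queries on $T$ in $O(\lg N)$ time.
  His structure is built deterministically, either from $T$ in $O(N)$ time,
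  or from a straight-line program of size $n$ in $O(n \lg (N/n))$ time and $O(n + z \lg (N/z))$ space.
  We give a shorter, self-contained proof of all these bounds.
  It uses a single compression rule, which is applied to a grammar by one substitution step.
  One counting lemma bounds both the size and the query time,
  and one product inequality pays for exponentially long runs.
\end{abstract}

\section{Introduction}

For a text $T$ of length $N$, the \emph{longest common extension} query $\LCE(i,j)$ returns the largest $\ell$
with $T[i..i+\ell-1] = T[j..j+\ell-1]$, and $\extract(i,\ell)$ returns $T[i..i+\ell-1]$.
When $T$ is repetitive, we would like to answer these queries in space close to the number $z$ of its LZ77 factors.
When $T$ is given by a straight-line program (SLP) of size $n$, we would also like to avoid decompressing it.

With fingerprints, $O(n)$ space and $O(\lg N + \lg^2 \ell)$ query time are possible, at the price of randomization~\cite{BCCG}.
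Nishimoto et al.~\cite{NIIBT} obtained $O(z \lg N \lg^* N)$ space and $O(\lg N + \lg \ell \lg^* N)$ query time deterministically.
Tomohiro~I~\cite{I} improved both bounds using Je\.z's \emph{recompression}~\cite{JezGrammar,JezMatching}.
His two main results are the following.

\begin{theorem}\label{thm:text}
  A representation of $T$ in $O(z \lg (N/z))$ words, answering $\LCE$ in $O(\lg N)$ time and $\extract(i,\ell)$ in $O(\lg N + \ell)$ time,
  can be built deterministically from $T$ in $O(N)$ time and space.
\end{theorem}

\begin{theorem}\label{thm:slp}
  A representation with the same size and query times can be built deterministically from any SLP of size $n$ for $T$
  in $O(n \lg (N/n))$ time and $O(n + z \lg (N/z))$ space.
\end{theorem}

Kempa and Kociumaka~\cite{KK} later reduced the size further, with a more elaborate construction that has a larger polylogarithmic overhead.
Duyster and Kociumaka~\cite{DK} simplified the treatment of queries, taking the recompression grammar as given.
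For the construction in Theorem~\ref{thm:slp}, the only proof we know is that of~\cite{I}, which builds on~\cite{JezMatching}.

In this article we prove both theorems from scratch. No external result is used.
Table~\ref{tab:compare} shows where the argument becomes shorter.

\begin{table}[ht]
  \centering
  \begin{tabular}{|p{0.45\textwidth}|p{0.45\textwidth}|}\hline
    Proof in~\cite{I} & This proof \\\hline
    Two compression operations, each with its own uncrossing procedure on grammars.
      & One operation and one substitution step (Sections~\ref{sec:rounds} and~\ref{sec:simulate}). \\\hline
    Popped sequences, followed by a count of their ancestors.
      & A direct count of the nodes on which two equal substrings disagree (Lemma~\ref{lem:twins}). \\\hline
    Letters are re-ranked for sorting, and the simulation switches to the explicit text at length $n$.
      & Neither is needed. Short rules are dissolved, so the grammar shrinks with the text. \\\hline
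    Short and long runs, two bounds on the number of long ones, and two sorting algorithms.
      & One labelling routine and one product inequality (Lemmas~\ref{lem:label} and~\ref{lem:product}). \\\hline
  \end{tabular}
  \caption{The components of the two proofs.}
  \label{tab:compare}
\end{table}

The proof remains a recompression proof, and it borrows several ideas.
From Je\.z~\cite{JezGrammar,JezMatching} we take the greedy two-colouring, the moving of boundary letters out of variables,
and the alternation between shrinking the text and shrinking the grammar.
Writing a long exponent as a shared number plus a small offset is also his idea~\cite{JezMatching}.
Runs are handled inside a single parsing step, in other ways, in~\cite{CEKNP,NOP};
in particular, letting a run inherit the colour of its letter parallels~\cite{CEKNP}.
The cores in Lemma~\ref{lem:twins} are a version of the strings from which popped sequences are defined in~\cite{I,DK}
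(see also~\cite{GKKLS}), and the charging scheme of Lemma~\ref{lem:size} follows~\cite{I}.
The query procedure is essentially that of~\cite{KK,DK}, and Lemma~\ref{lem:label} is multiset discrimination~\cite{PT,CP}.
What we add is the simulation of the combined rule, the count in Lemma~\ref{lem:twins}, and the amortization in Lemma~\ref{lem:product}.

\section{Preliminaries}

We work on a word RAM with words of $\Omega(\lg N)$ bits.
The characters of $T$ are integers in $[1..N^{O(1)}]$, and $N \geq 2$.
In complexity bounds, $\lg x$ means $\max(1, \log_2 x)$.
A \emph{run} of a string is a maximal substring of the form $a^d$ with $d \geq 1$, and $d$ is its \emph{exponent}.

The LZ77 factorization $T = f_1 \cdots f_z$ is formed from left to right.
The factor $f_t$ is the longest prefix of the remaining text that occurs in $f_1 \cdots f_{t-1}$, or one character if that prefix is empty.
We only use that each factor is a single character or has an occurrence that starts earlier.

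An SLP of size $n$ is a list of $n$ variables, each with one rule, the last of which derives $T$.
A rule is $X \to a$ for a character $a$, or $X \to YZ$ for earlier variables $Y$ and $Z$.
Thus $N \leq 2^n$.
Variables that are not used in deriving $T$ can be deleted in $O(n)$ time, so we assume that there are none;
$n$ remains an upper bound on the number of variables.

We never need to sort, only to recognize equal objects.

\begin{lemma}\label{lem:label}
  Suppose that an array of $B \geq 2$ empty buckets is available.
  Nonnegative integers $x_1, \dots, x_m$ can be given labels in $[1..m]$, equal exactly when the integers are equal,
  in $O(\sum_t (1 + \log_B (1 + x_t)))$ time and $O(m)$ additional space. The buckets are left empty.
\end{lemma}
\begin{proof}
  Start with one class holding all the integers.
  To process a class, give its members of current value $0$ a common new label.
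  Put each other member, of current value $x$, in bucket $x \bmod B$, and replace its value by $\lfloor x/B \rfloor$.
  Each nonempty bucket becomes a class to be processed later.
  By recording the buckets we touch, we can collect and empty them without scanning the array.
  Two integers get the same label exactly when their base-$B$ digits agree, and each digit costs $O(1)$ time.
\end{proof}

A tuple of $O(1)$ integers bounded by $B^{O(1)}$ can be read as a number with $O(1)$ digits.
Hence $m$ such tuples can be labelled in $O(m)$ time, even if $m$ is much smaller than $B$.

\section{LCE data structure built from uncompressed texts}

In this section we define the data structure, bound its size and query time, and prove Theorem~\ref{thm:text}.

\subsection{Compression with one rule}\label{sec:rounds}

Give each distinct character of $T$ a \emph{letter}, and let $T_0$ be $T$ written in these letters.
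A \emph{colouring} assigns $\lft$ or $\rgt$ to each letter. Under a colouring, we say that
\[
  \text{a pair $ab$ is \emph{glued} if $a = b$, or if $a$ has colour $\lft$ and $b$ has colour $\rgt$.}
\]
Cutting a string at every adjacent pair that is not glued divides it into \emph{blocks}.
Inside a block, a change of letter goes from colour $\lft$ to colour $\rgt$, so it happens at most once.
Every block is therefore of the form $a^p$ or $a^p b^q$, and takes $O(1)$ words.
For example, if $\mathtt{a}$ and $\mathtt{c}$ have colour $\lft$ and $\mathtt{b}$ has colour $\rgt$,
then $\mathtt{aaabbcaabcc}$ is cut into $\mathtt{aaabb} \cdot \mathtt{c} \cdot \mathtt{aab} \cdot \mathtt{cc}$.

\emph{Round} $k = 0, 1, \dots$ chooses a colouring and turns $T_k$ into $T_{k+1}$.
It creates a fresh letter for each distinct block of two or more letters, and replaces every such block by its letter.
One-letter blocks are kept. We stop at the first $H$ with $|T_H| = 1$.
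Letters are numbered consecutively.
Each letter $c$ stores its character or its block, and the length $|c|$ of the substring of $T$ that it represents.
This table of letters, denoted by $\gram$, is the whole data structure.

\begin{lemma}\label{lem:colour}
  Given $m$ pairs of letters with nonnegative weights, we can find in $O(m)$ time a colouring
  under which the glued pairs carry at least a quarter of the total weight.
\end{lemma}
\begin{proof}
  Pairs $aa$ are always glued, so we may discard them.
  Attach each remaining pair to the table entries of its two letters, and colour these letters one by one.
  For each letter, consider its pairs with letters already coloured,
  and choose the colour that makes at least half of their weight two-coloured.
  In the end, half of the total weight or more lies on pairs coloured $\lft\rgt$ or $\rgt\lft$.
  If the second kind is heavier, exchange the two colours.
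\end{proof}

Our only requirement on the colourings is that
\emph{each even-numbered round glues at least a quarter of the $|T_k| - 1$ adjacent pairs of $T_k$}.
Since $|T_{k+1}| - 1$ is the number of adjacent pairs that are not glued, this gives
\begin{equation}\label{eq:shrink}
  |T_k| - 1 < (3/4)^{k/2} N, \qquad\text{and hence}\qquad H = O(\lg N).
\end{equation}

The rounds define a tree whose leaves are the positions of $T$, labelled by $T_0$.
Each time a block is replaced, we create a node labelled with the new letter, whose children are the nodes of that block.
We thus also view $T_k$ as a sequence of nodes.
Each node covers an interval of positions of $T$.
Each internal node has at least two children, and each position is covered by at most one node created in each round.

\subsection{Twins}\label{sec:twins}

Let $I = [i..i+\ell-1]$ and $J = [j..j+\ell-1]$ be intervals on which $T$ spells the same string.
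A node inside $I$ and a node inside $J$ are \emph{twins} if they have the same label
and begin at $i+t$ and $j+t$, respectively, for some $t$.

\begin{lemma}\label{lem:twins}
  For every $h \leq H$, at most $8h$ of the nodes created in rounds $0, \dots, h-1$ intersect $I$ and have no twin in $J$.
\end{lemma}
\begin{proof}
  Let $O_k$ be the segment of $T_k$ formed by the nodes that intersect $I$.
  We define a possibly empty subsegment $C_k$ of $O_k$, the \emph{core}.
  Put $C_0 = O_0$.
  Let $C_{k+1}$ consist of the nodes obtained from those blocks of $T_k$ that lie in $C_k$ and contain neither its first nor its last node.

  We claim that the nodes of $C_k$ have twins, and that these twins are consecutive in $T_k$.
  This is clear for $k = 0$.
  If it holds for $k$, then $C_k$ and its twins spell the same letters, so they are cut at the same internal places.
  A block that contributes to $C_{k+1}$ lies between two of these cuts.
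  The twins of its nodes thus form an equal block, which yields the same letter.
  This proves the claim for $k+1$.

  Let $F_k = |O_k| - |C_k|$, and let $m_k$ be the number of nodes of $O_{k+1} \setminus C_{k+1}$ created in round $k$.
  Consider the blocks of $T_k$ that yield the nodes of $O_{k+1} \setminus C_{k+1}$.
  Each contributes $1$ to $F_{k+1} + m_k$ if it has one node, and $2$ otherwise.
  At most four of them contain an end node of $O_k$ or of $C_k$.
  Every other one lies within $O_k \setminus C_k$, and contributes no more than its number of nodes. Hence
  \[
    F_{k+1} + m_k \leq F_k + 8 .
  \]
  Since $F_0 = 0$, summing gives $m_0 + \dots + m_{h-1} \leq 8h$.
  By the claim, this sum counts all the nodes in the statement.
\end{proof}

\begin{lemma}\label{lem:size}
  $\gram$ has $O(z \lg (N/z))$ letters.
\end{lemma}
\begin{proof}
  The first occurrence of a character is a factor by itself, so $T_0$ has at most $z$ distinct letters.
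  Let $h$ be least with $|T_h| \leq z$. By~\eqref{eq:shrink}, $h = O(\lg (N/z))$.
  Fewer than $z$ letters are created from round $h$ on, because each of them shortens the text.

  For a letter created before round $h$, take the leftmost node with that label and charge it to a factor that it intersects.
  A one-character factor is charged at most $h$ times.
  For any other factor, let $I$ be its interval and $J$ an earlier occurrence.
  A node charged to $I$ has no twin in $J$, since a twin would begin further left.
  By Lemma~\ref{lem:twins}, the factor is charged at most $8h$ times.
  In total there are at most $2z + 8hz$ letters.
\end{proof}

\begin{lemma}\label{lem:query}
  $\gram$ supports $\extract(i,\ell)$ in $O(\lg N + \ell)$ time and $\LCE(i,j)$ in $O(\lg N)$ time.
\end{lemma}
\begin{proof}
  A \emph{cursor} is a stack of consecutive nodes that cover a suffix of $T$, with the leftmost node on top.
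  It is stored as entries $(c,p)$, each standing for $p$ nodes labelled $c$.
  To \emph{expand} the top node is to replace it by its children. This takes $O(1)$ time and adds at most two entries.

  To place a cursor at $i$, start with the root.
  While the top node begins before $i$, discard it if it also ends before $i$, and expand it otherwise.
  Discards from the same entry are done at once, by a division.
  All expanded nodes cover $i$, so this takes $O(H)$ time.

  For $\extract(i,\ell)$, place a cursor at $i$.
  Until $\ell$ characters have been output, expand the top node if it is internal, and otherwise output its character and remove it.
  An expanded node either lies inside $[i..i+\ell-1]$ or covers $i+\ell-1$, so there are at most $\ell + H$ expansions.

  For $\LCE(i,j)$, place cursors at $i$ and $j$, and put $t = 0$.
  While neither cursor is empty, let $(a,p)$ and $(b,q)$ be their top entries, and do the following.
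  \begin{itemize}
    \item If $a = b$, remove $\min(p,q)$ nodes from each cursor and add $\min(p,q)\,|a|$ to $t$.
    \item If $a \neq b$ and $|a| = |b| = 1$, stop.
    \item Otherwise, expand the longer of the two top nodes, breaking ties arbitrarily.
  \end{itemize}
  The cursors always stand at $i+t$ and $j+t$, and the $t$ characters passed agree. So the final $t$ is $\ell = \LCE(i,j)$.
  A step of the first kind removes an entry, so it suffices to show that there are $O(H)$ expansions.

  Take $I = [i..i+\ell-1]$ and $J = [j..j+\ell-1]$.
  We claim that the loop never expands a node that has a twin on the other side.
  Suppose that $v$ is the first such node to be expanded, and let $v'$ be its twin.
  The top node $u$ of the other cursor begins where $v'$ begins, so one of $u$ and $v'$ is an ancestor of the other.
  The node $v'$ has not been expanded on that cursor: not in the loop, by the choice of $v$,
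  and not during placement, since it does not begin before the initial position.
  Hence $u$ is $v'$ or a proper ancestor of $v'$.
  In the first case the labels agree, and in the second $u$ is longer than $v$.
  In neither case would $v$ be expanded, which proves the claim.

  A node that the loop expands on the first cursor therefore either intersects $I$ and has no twin, or begins at $i+\ell$.
  By Lemma~\ref{lem:twins} there are at most $8H + H$ such nodes. The second cursor is symmetric.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:text}}

\begin{proof}[Proof of Theorem~\ref{thm:text}]
  Take $B = N$ and obtain $T_0$ by Lemma~\ref{lem:label}.
  In round $k$, apply Lemma~\ref{lem:colour} to the adjacent pairs of $T_k$ with unit weights,
  and identify equal blocks by Lemma~\ref{lem:label}.
  Letters and exponents are less than $2N$, so the round takes $O(|T_k|)$ time and space.
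  By~\eqref{eq:shrink} the total is $O(N)$.
  Lemmas~\ref{lem:size} and~\ref{lem:query} give the remaining bounds.
\end{proof}

\section{LCE data structure built from SLPs}

To prove Theorem~\ref{thm:slp}, we carry out the rounds on a grammar for $T_k$.
Throughout this section, Lemma~\ref{lem:label} is used with $B = 65n$.

\subsection{A round on a grammar}\label{sec:simulate}

For $k < H$ we maintain an acyclic grammar $\slp_k$ that derives $T_k$, with one rule for each variable.
Its terminals are letters, and its variables are some of the input variables. It satisfies the following condition.
\begin{quote}
  $(*)$ Every variable is used in deriving $T_k$.
  Every right-hand side has at least two symbols, of which at most two are variables.
\end{quote}
To obtain $\slp_0$, label the characters by Lemma~\ref{lem:label},
and replace each variable with a rule $X \to a$ by the letter of $a$.
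Let $\val_k(X)$ be the string that $X$ derives in $\slp_k$,
and let $\occ(X)$ be the number of occurrences of $X$ in the derivation tree of $\slp_k$.

A \emph{joint} is the place between two adjacent symbols of a right-hand side.
Let $g_k$ be the number of joints of $\slp_k$.
By $(*)$, there are at most $g_k$ variables, and the right-hand sides have total length at most $2 g_k$.
The \emph{pair} of a joint consists of the last letter derived by its left symbol and the first letter derived by its right symbol.
Each adjacent pair of $T_k$ comes from exactly one joint, at the lowest node of the derivation tree that covers both letters.
A joint in the rule of $X$ accounts in this way for $\occ(X) \geq 1$ adjacent pairs. In particular,
\begin{equation}\label{eq:joints}
  g_k \leq |T_k| - 1 .
\end{equation}

\paragraph{Colouring.}
Compute the first and last letters of all variables bottom-up, and the numbers $\occ(X)$ top-down, in $O(g_k)$ time.
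Apply Lemma~\ref{lem:colour} to the pairs of the joints.
A joint in the rule of $X$ has weight $\occ(X)$ if $k$ is even, and weight $1$ if $k$ is odd.
Even rounds then meet the requirement of Section~\ref{sec:rounds}, and odd rounds glue at least a quarter of the joints.

\paragraph{Rewriting.}
An \emph{item} is a variable or a block, the latter stored as one or two runs.
We process the variables bottom-up, and compute for each $X$ other than the start variable
a \emph{substitute} $s(X)$, which is a sequence of at most three items.
\begin{enumerate}
  \item In the right-hand side of $X$, replace each variable $Y$ by $s(Y)$, and regard each letter as a block.
  \item At every joint whose pair is glued, fuse the two blocks that meet there. Call the resulting sequence $w(X)$.
  \item If $X$ is the start variable, its new rule is $X \to w(X)$.
        Otherwise, if $w(X)$ has at most three items, put $s(X) = w(X)$ and delete $X$.
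        In the remaining case, write $w(X) = \alpha\, u\, \beta$ with single items $\alpha$ and $\beta$,
        put $s(X) = \alpha X \beta$, and take $X \to u$ as the new rule.
\end{enumerate}
Finally, we obtain $\slp_{k+1}$ by replacing every block in the new rules by its letter.
Section~\ref{sec:naming} explains how to find these letters.

\begin{lemma}\label{lem:rewrite}
  $\slp_{k+1}$ derives $T_{k+1}$, and satisfies $(*)$ unless $k+1 = H$.
  Steps 1--3 take $O(g_k)$ time in total, and $g_k \leq 32n$ for all $k < H$.
\end{lemma}
\begin{proof}
  We show by induction that $w(X)$ and $s(X)$ begin and end with a block,
  and that under the new rules they derive the sequence of blocks of $\val_k(X)$.
  Whether a string is cut at some place depends only on the two letters there.
  So the blocks of a concatenation are obtained from the blocks of its parts by fusing at the glued boundaries.
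  After Step~1, each joint has an explicit block on both sides, and Step~2 performs exactly these fusions.
  Step~3 does not change the derived sequence. This completes the induction.
  Applied to the start variable, it shows that $\slp_{k+1}$ derives $T_{k+1}$.

  A substitute has at most three items and has blocks at both ends, so it contains at most one variable.
  Thus no rule gains variables.
  A variable that is not deleted appears in its own substitute and is never dropped, so it is still used.
  Every new rule has at least two items, unless the start rule is a single block, in which case $k+1 = H$.
  This proves $(*)$.

  Step~1 adds at most four items to a rule. Each fusion removes one item and takes $O(1)$ time.
  This gives the time bound, and also
  \[
    g_{k+1} \leq g_k + 4n - (\text{number of glued joints of } \slp_k).
  \]
  For even $k$ it follows that $g_{k+2} \leq \frac34 (g_k + 4n) + 4n = \frac34 g_k + 7n$.
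  Since $g_0 \leq n$, we get $g_k \leq 28n$ for even $k$ and $g_k \leq 32n$ for odd $k$.
\end{proof}

\subsection{Naming the blocks}\label{sec:naming}

It remains to recognize equal blocks.
An exponent may have about $\log_B N$ digits, and we cannot afford to read them for every run in every round.
We read them for at most one run per rule.

A run of $w(X)$ consists of letters of the old rule of $X$, together with at most one run from each of the substitutes inserted in Step~1.
Indeed, a run of $\val_k(X)$ meets an occurrence of $\val_k(Y)$ in at most one run of $\val_k(Y)$.
Call a run of $w(X)$ a \emph{bridge} of $X$ if it takes a run from two substitutes.
A bridge contains everything between the two variables of the old rule, so $X$ has at most one bridge per round.

\begin{lemma}\label{lem:naming}
  The blocks in the new rules of round $k$ can be replaced by their letters
  in $O(n)$ working space and $O(g_k + \sum \log_B d)$ time, where the sum is over the exponents $d$ of the bridges of this round.
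\end{lemma}
\begin{proof}
  While forming $w(X)$, give each run a pointer to an \emph{anchor}, which is a record holding a number.
  A bridge gets a new anchor that holds its exponent.
  A run that takes exactly one run from a substitute inherits the anchor of that run.
  All other runs share one anchor that holds $0$.

  Consider a run of exponent $d$ whose anchor holds $e$.
  The difference $d - e$ counts letters of old rules that were collected along a chain of distinct variables.
  Hence $0 \leq d - e \leq 2 g_k < B$, and so
  \[
    \lfloor d/B \rfloor \in \{ \lfloor e/B \rfloor,\ \lfloor e/B \rfloor + 1 \}.
  \]
  Apply Lemma~\ref{lem:label} to these two numbers for all anchors together, and store the two labels in each anchor.
  There are at most $g_k + 1$ anchors, so this takes the stated time.
  Each run $c^d$ now obtains in $O(1)$ time the triple
  \[
    (c,\ \text{label of } \lfloor d/B \rfloor,\ d \bmod B),
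  \]
  and two runs are equal exactly when their triples are.

  Each round creates $O(n)$ letters and $H = O(\lg N) = O(n)$, so all entries of the triples are $O(n^2)$.
  A block is given by one or two triples.
  A second application of Lemma~\ref{lem:label} therefore identifies the equal blocks of the new rules in $O(g_k)$ time.
  These blocks are exactly the blocks of $T_k$.
  For each distinct one with two or more letters, we append a fresh letter and its length to $\gram$.
\end{proof}

\begin{lemma}\label{lem:product}
  For each variable $X$, the product of the exponents of its bridges over all rounds is at most $N$.
\end{lemma}
\begin{proof}
  Let $c^d$ be a bridge of $X$, and suppose that $X$ has another bridge in a later round, the next one being a run of the letter $c'$.
  No rule gains variables, so the rule of $X$ keeps both of its variables until that round.
  The block containing $c^d$ lies between them, and becomes a letter of length at least $d\,|c|$.
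  In the following rounds this letter is kept or absorbed into a longer one, which again lies between the two variables.
  When the next bridge forms, every letter between the two variables equals $c'$. Hence $|c'| \geq d\,|c|$.

  So each bridge multiplies the length of the repeated letter by at least its exponent.
  The last bridge represents a substring of $T$, which has length at most $N$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slp}}

\begin{proof}[Proof of Theorem~\ref{thm:slp}]
  Building $\slp_0$ takes $O(n + n \log_B N)$ time by Lemma~\ref{lem:label}.
  By Lemmas~\ref{lem:rewrite}, \ref{lem:naming} and~\ref{lem:product}, all the rounds together take
  \[
    O\Bigl( \sum_{k < H} g_k + n \log_B N \Bigr)
  \]
  time. Here $\log_B N \leq 1 + \lg (N/n)$.
  By Lemma~\ref{lem:rewrite}, \eqref{eq:shrink} and~\eqref{eq:joints}, we have $g_k \leq \min(32n,\ (3/4)^{k/2} N)$.
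  The second bound drops below $n$ after $O(\lg (N/n))$ rounds and then decreases geometrically.
  Hence $\sum_k g_k = O(n \lg (N/n))$, and the same bound holds for the total time.

  Besides $\gram$, we store only the buckets and the data of the current round, which take $O(n)$ words.
  The rounds are those of Section~\ref{sec:rounds}, so Lemma~\ref{lem:size} bounds $\gram$ by $O(z \lg (N/z))$ words,
  and Lemma~\ref{lem:query} gives the query times.
\end{proof}

\end{document}
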